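\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\rb}{\bar\rho}

\begin{document}

\title{The F-TASEP at Intermediate Density:\\ Sum Rule and Exact Final State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the final state of the deterministic facilitated totally asymmetric simple exclusion process (F-TASEP), started from a Bernoulli measure, in the remaining unsolved phase $1/2<\rho<2/3$. All cylinder probabilities, and the pair correlation $g$, are given by explicit series. We prove the conjecture of Goldstein, Lebowitz and Speer that $\sum_{j=6n+1}^{6n+6}g(j)=6\rho^2$ for $n\ge0$. It follows from an identity in law which holds at every density and every time: when $6$ divides $L$, the number of particles in $L+1$ sites is distributed as the number in $L$ sites plus an independent Bernoulli variable. If $k$ particles are needed to facilitate a jump, the same is true with $6$ replaced by $(k+1)(k+2)$. We also find the asymptotics of $g$ in the intermediate phase. Its leading oscillation changes from period two to period three at $\rho=1024/1753$.
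\end{abstract}

\section{Introduction}

The F-TASEP is a cellular automaton on configurations $\eta\in\{0,1\}^\bbz$, where $1$ is a particle and $0$ a hole. At each time step every string $110$ becomes $101$. More generally, in the ${\rm F}_k$-TASEP every string $1^{k+1}0$ becomes $1^k01$. Throughout, the initial state is the Bernoulli measure of density $\rho\in(0,1)$, and $\rb=1-\rho$. For the state at a given time, or for the final state, we write
\[
g(j)=\langle\eta(0)\eta(j)\rangle,\qquad g^T(j)=g(j)-\rho^2,\qquad C_L=\sum_{j=1}^Lg^T(j).
\]
We let $N_L=\eta(1)+\dots+\eta(L)$ and denote its variance by $V_L$. Then
\begin{equation}\label{var}
V_{L+1}-V_L=\rho\rb+2C_L .
\end{equation}

The F-TASEP is one of the traffic models of \cite{GG}, and has three phases, separated by $\rho=1/2$ and $\rho=2/3$. Goldstein, Lebowitz and Speer \cite{GLS1,GLS2} proved that the state converges as $t\to\infty$, for every $\rho$. In the two outer phases they identified the limit through a renewal process. They also showed that $C_L=0$ for even $L$ if $\rho\le1/2$, and for $L$ divisible by $3$ if $\rho\ge2/3$. The low density state has since been studied further in \cite{AGLS,GLS3}.

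Less is known for $1/2<\rho<2/3$. The final configuration is then a concatenation of the blocks
\[
A=01,\qquad B=011 .
\]
In \cite{GLS2} it is determined from the initial configuration, and its law is characterized in terms of a hidden Markov process. The computation of this law, and in particular of $g$ and of the run lengths of the two blocks, was left open. On the basis of simulations, \cite{GLS1,GLS2} conjectured that $C_L=0$ when $6$ divides $L$. Our first result contains this conjecture.

\begin{theorem}\label{sumrule}
Let $k\ge1$, $K=(k+1)(k+2)$ and $0<\rho<1$, and consider the ${\rm F}_k$-TASEP at any time $t\ge0$. If $K$ divides $L$, then $N_{L+1}$ has the same law as $N_L+\xi$, where $\xi$ is an independent Bernoulli variable of mean $\rho$. Consequently
\begin{equation}\label{six}
\sum_{j=Kn+1}^{K(n+1)}g(j)=K\rho^2,\qquad n\ge0 .
\end{equation}
The same holds in any weak limit of these states, and in particular, with $K=6$, in the final state of the F-TASEP.
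\end{theorem}

We prove this in Section~\ref{secsum}, using a solution of the dynamics given in Section~\ref{secpath}. In Section~\ref{secinter} we compute the intermediate final state. Theorem~\ref{state} gives all its cylinder probabilities and Theorem~\ref{pair} gives $g$ and the run lengths. Corollary~\ref{asym} shows that $C_L<0$ whenever $6$ does not divide $L$, and gives the decay of $g^T$.

Several ingredients have earlier sources. Max--min equations for the height functions of such automata appear in \cite{OMT}. Lemma~\ref{last} is a lattice relative of the formula for reflection in a moving interval \cite{BKR}, and of Schensted's majority reduction for the game of Y. Lemma~\ref{marks} and the Markov chain following it are our version of the hidden Markov description of \cite{GLS2}, derived here in the form we need. The series are obtained by the compensation method \cite{AWZ}, which was applied to escape probabilities in \cite{HRT}, and by the iterated kernel method \cite{JPR}.

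\section{Evolution of a single configuration}\label{secpath}

Fix $k\ge1$ and a configuration with infinitely many holes in both directions. We represent it by a path $\gamma$ in $\bbz^2$, whose step $\gamma(i)-\gamma(i-1)$ is
\[
p=(1,-1)\ \text{ if }\eta(i)=1,\qquad q=(-k,k+1)\ \text{ if }\eta(i)=0 .
\]
We write $x(z),y(z)$ for the coordinates of $z\in\bbz^2$, and use the linear forms
\[
h=x+y,\qquad \ell=(k+2)x+(k+1)y,\qquad m=\ell-h .
\]
Since $z=m(z)p+h(z)q$, these count holes, sites and particles respectively. Paths are always indexed so that $\ell(\gamma(i))=i$.

We say that the path has a \emph{hole at $c$} if it contains the step $c\to c+q$. For each $j$ there is exactly one hole $c_j$ with $h(c_j)=j$. Let $X(j)=x(c_j)$. The number of particles between $c_j$ and $c_{j+1}$ is $X(j+1)-X(j)+k$. Thus in one time step $c_{j+1}$ moves to $c_{j+1}-p$ if $X(j+1)>X(j)$, and otherwise stays put.

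After each time step we translate the path by $(0,-1)$. This shifts the configuration $k+1$ sites to the left and does not affect its law. The resulting paths $\gamma_t$ obey
\begin{equation}\label{median}
X_{t+1}(j)=\operatorname{median}\{X_t(j),\,X_t(j+1)-1,\,X_t(j+1)\}.
\end{equation}
Let $\sigma_t(z)=1$ if $X_t(h(z))\ge x(z)$, and $\sigma_t(z)=0$ otherwise. This records on which side of the path $z$ lies: since $h$ and $m$ are nondecreasing along the path,
\begin{equation}\label{side}
\sigma_t(z)=1\quad\text{iff}\quad m\bigl(\gamma_t(\ell(z))\bigr)\ge m(z).
\end{equation}
Equation \eqref{median} now becomes Toom's rule \cite{Toom}:
\begin{equation}\label{toom}
\sigma_{t+1}(z)=\operatorname{majority}\{\sigma_t(z),\,\sigma_t(z+(1,0)),\,\sigma_t(z+(0,1))\}.
\end{equation}

To solve \eqref{toom} we introduce, for given $t$, the disjoint sets
\[
\Delta_0=\{0\le h\le t,\ x<0\},\qquad \Delta_1=\{0\le h\le t,\ y\le0\}.
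\]
A hole $c$ of the \emph{initial} path is called \emph{decisive for $z$, of type $\epsilon$}, if $c-z\in\Delta_\epsilon$. The hole $c_{h(z)}$ is always decisive for $z$.

\begin{lemma}\label{last}
$\sigma_t(z)$ is the type of the last hole which is decisive for $z$.
\end{lemma}

\begin{proof}
For $t=0$ this is the definition. Assume the claim at time $t$. By translation we may take $z=0$. Let $c_j$ be the last decisive hole for $0$ at time $t+1$, and let $\epsilon$ be its type. We show that two of the three entries in \eqref{toom} equal $\epsilon$.

If $j=t+1$, then at time $t$ the hole $c_j$ is the last decisive one, of type $\epsilon$, for both $(1,0)$ and $(0,1)$.

If $j\le t$, then $\sigma_t(0)=\epsilon$. Suppose that $\epsilon=1$. The holes $c_j,\dots,c_{t+1}$ all have $x\ge0$, so none is of type $0$ for $(0,1)$. At least one of them is decisive for $(0,1)$ at time $t$, namely $c_j$ if $j\ge1$ and $c_1$ if $j=0$. Hence $\sigma_t(0,1)=1$. If $\epsilon=0$ these holes all have $y\ge1$, and the same argument gives $\sigma_t(1,0)=0$.
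\end{proof}

\section{The sum rule}\label{secsum}

Fix $t$. Let $\gamma_0$ be the path of the Bernoulli configuration, with $\gamma_0(0)=0$, and let $M$ be the sum over $n\in\bbz$ of the laws of $\gamma_0+n(p-q)$. For each $z$, the set of paths through $z$ has $M$-measure one, and on this set the steps before and after $z$ are i.i.d. In particular $M$ is invariant under all translations of $\bbz^2$.

Let $v\in\bbz^2$ have $\ell(v)=L\ge0$ and $m(v)=m$. Translation by $n(p-q)$ adds $n$ to the left side of the inequality in \eqref{side}. Counting the admissible values of $n$ gives
\begin{equation}\label{phi}
\begin{aligned}
\Phi(v)&:=M\{\sigma_t(0)=0,\ \sigma_t(v)=1\}=\langle(N_L-m)^+\rangle,\\
\Phi'(v)&:=M\{\sigma_t(0)=1,\ \sigma_t(v)=0\}=\langle(m-N_L)^+\rangle .
\end{aligned}
\end{equation}
For a function $f$ on $\bbz^2$ put
\[
\delta f(z)=f(z)-\rho f(z-p)-\rb f(z-q).
\]
The difference $\Phi-\Phi'=\rho\ell-m$ is annihilated by $\delta$. So if $\ell(v)=L+1\ge1$ and $m(v)=m$, then
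\begin{equation}\label{D}
D(v):=\delta\Phi(v)=\delta\Phi'(v)=\langle(N_{L+1}-m)^+\rangle-\langle(N_L+\xi-m)^+\rangle .
\end{equation}
We will show that $D$ vanishes outside two narrow strips, by cutting the path at the last hole decisive for $v$.

For $u\in\Delta_0\cup\Delta_1$ let $\kappa(u)$ be the $M$-measure of the event that the last hole decisive for $0$ is at $u$. This event concerns only the part of the path from $u$ onward. For $h(z)\ge0$, consider a hole at $z$ preceded by i.i.d.\ steps. Let $\Xi(z)$ be the probability that, among this hole and the earlier ones, the last one decisive for $0$ has type $0$.

\begin{lemma}\label{cut}
Suppose that $h(v)\ge0$ and $\ell(v)\ge0$. Then
\begin{align}
\Phi(v)&=\sum_{u\in\Delta_1}\kappa(u)\,\Xi(u+v)&&\text{if }x(v)\ge0,\label{cut1}\\
\Phi'(v)&=\sum_{u\in\Delta_0}\kappa(u)\,\bigl(1-\Xi(u+v)\bigr)&&\text{if }y(v)\ge0.\label{cut0}
\end{align}
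\end{lemma}

\begin{proof}
Decompose according to the position $c=u+v$ of the last hole decisive for $v$. The steps before $c$ are independent of those after it. So by Lemma~\ref{last} it suffices to show that ignoring the holes after $c$ does not change the type of the last hole $c'$ decisive for $0$.

There is nothing to prove unless $c'$ comes after $c$. In that case $0\le h(v)\le h(c)<h(c')\le t$. Since $c'$ is not decisive for $v$, we have $x(c')\ge x(v)$ and $y(c')>y(v)$.

In the setting of \eqref{cut1}, $x(c')\ge0$, so $c'$ has type $1$ for $0$. Then $y(c)\le y(v)<y(c')\le0$, so $c$ is also decisive for $0$, of type $1$. In the setting of \eqref{cut0}, $y(c')>0$, so $c'$ has type $0$. Then $x(c)<x(v)\le x(c')<0$, so $c$ is also decisive for $0$, of type $0$.
\end{proof}

\begin{lemma}\label{harm}
Let $h(z)\ge1$. Then $\delta\Xi(z)=0$ in each of the following cases: (i) $h(z)>t$; (ii) $x(z)\ge1$ and $y(z)\ge1$; (iii) $y(z)\le-1$; (iv) $x(z)\le-k-1$.
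\end{lemma}

\begin{proof}
In cases (i) and (ii), neither $z$ nor $z-p$ lies in $\Delta_0\cup\Delta_1$. Condition on the step preceding $z$. If it is $q$, there is a hole at $z-q$, and the conditional probability is $\Xi(z-q)$. If it is $p$, the earlier holes are distributed as those preceding a hole at $z-p$. As a hole at $z-p$ would not be decisive, the conditional probability is $\Xi(z-p)$.

In the other cases we may assume $h(z)\le t$. The points $z$, $z-p$, $z-q$ then all lie in $\Delta_1$ in case (iii), and all lie in $\Delta_0$ in case (iv). But $\Xi=0$ on $\Delta_1$ and $\Xi=1$ on $\Delta_0$.
\end{proof}

\begin{lemma}\label{strips}
Let $\ell(v)\ge1$. Then $D(v)=0$ if $x(v)\le-k$, and also if $x(v)\ge1$ and $y(v)\notin\{0,\dots,k\}$.
\end{lemma}

\begin{proof}
If $h(v)\le0$ then $m\ge L+1$ in \eqref{D}, and both terms vanish. So let $h(v)\ge1$.

If $x(v)\le-k$ then $y(v)\ge k+1$, and \eqref{cut0} applies at $v$, $v-p$ and $v-q$. Thus $D(v)=-\sum_{u\in\Delta_0}\kappa(u)\,\delta\Xi(u+v)$. Every term vanishes by Lemma~\ref{harm}(iv).

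If $x(v)\ge1$ then \eqref{cut1} applies at these three points, so that
\begin{equation}\label{Dsum}
D(v)=\sum_{u\in\Delta_1}\kappa(u)\,\delta\Xi(u+v).
\end{equation}
Here $x(u+v)\ge1$, since $x\ge0$ on $\Delta_1$. By Lemma~\ref{harm}, a nonzero term must have $y(u)=-y(v)$ and $h(u+v)\le t$, whence $h(u)<t$. For $\kappa(u)$ to be positive, the hole following $u$ must then be able to avoid $\Delta_1$, that is, to have $y\ge1$. Its ordinate is at most $y(u)+k+1$. Therefore $-k\le y(u)\le0$, and so $0\le y(v)\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sumrule}]
We have $\ell\equiv x\pmod{k+1}$ and $\ell\equiv-y\pmod{k+2}$. Let $K$ divide $L$ and let $\ell(v)=L+1$. Then $x(v)\equiv1\pmod{k+1}$, so either $x(v)\ge1$ or $x(v)\le-k$. Also $y(v)\equiv-1\pmod{k+2}$, so $y(v)\notin\{0,\dots,k\}$. By Lemma~\ref{strips}, the right side of \eqref{D} vanishes for every $m$. Taking second differences in $m$ gives the identity in law.

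It follows from \eqref{var} that $C_L=0$, and this gives \eqref{six}. Both statements involve finitely many sites, so they pass to weak limits.
\end{proof}

\section{The intermediate density region}\label{secinter}

In this section $k=1$ and $1/2<\rho<2/3$. Thus $q=(-1,2)$ and $\ell=3x+2y$. We write $\bbz_+=\{0,1,\dots\}$.

\subsection{The final configuration}

The initial path $\gamma_0(i)=(x_i,y_i)$ has drift $(2\rho-1,\,2-3\rho)$. Almost surely, then, both coordinates tend to $\pm\infty$ as $i\to\pm\infty$. Even with $t=\infty$, only finitely many holes are decisive for a given $z$. By Lemma~\ref{last}, $\sigma_t(z)$ is eventually constant, and the limit $\sigma_\infty$ takes both values on each line $h=j$. So $\gamma_t$ converges to a path $\gamma_\infty$, and Lemma~\ref{last} and Section~\ref{secsum} apply with $t=\infty$.

By \eqref{median}, $X_\infty(j+1)-X_\infty(j)\in\{0,1\}$. The holes of $\gamma_\infty$ therefore form a staircase. Its steps $q+p=(0,1)$ are the blocks $A$, and its steps $q+2p=(1,0)$ are the blocks $B$.

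For all integers $x$ and $y$, place a \emph{mark} $B$ at the site $T_B(x)$ and a mark $A$ at the site $T_A(y)$, where
\[
T_B(x)=\max\{i:x_i<x\},\qquad T_A(y)=\max\{i:y_i<y\}.
\]
The step after a mark $B$ is $p$ and the step after a mark $A$ is $q$. So a site may carry two marks $A$, but never marks of both kinds.

\begin{lemma}\label{marks}
Match the mark at $T_B(x)$ with the staircase step from abscissa $x$ to $x+1$, and the mark at $T_A(y)$ with the step from ordinate $y-1$ to $y$. This is an order preserving bijection from the marks to the blocks of the final configuration.
\end{lemma}

\begin{proof}
The last hole decisive for $(x,y)$ is the later of two holes. One is the last hole with ordinate at most $y$, which is at $\gamma_0(T_A(y+1))$. The other is the last hole with abscissa less than $x$, which is the last hole before $\gamma_0(T_B(x-1))$. Hence
\[
\sigma_\infty(x,y)=1\quad\text{iff}\quad T_B(x-1)<T_A(y+1).
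\]
In particular $\sigma_\infty$ takes both values on every row and column, so the staircase crosses them all. By definition, $\sigma_\infty(x,y)=1$ iff the staircase reaches abscissa $x$ before it reaches ordinate $y+1$. The two orders therefore agree.
\end{proof}

Let $Z_i=(x_i-\min_{j\ge i}x_j,\ y_i-\min_{j\ge i}y_j)\in\bbz_+^2$. Read from right to left, this is a Markov chain. To get $Z_{i-1}$, subtract $p$ or $q$ from $Z_i$ and replace a negative coordinate by $0$. Site $i-1$ carries a mark $B$ if the first coordinate was $-1$. It carries one or two marks $A$ if the second was $-1$ or $-2$.

For a word $w$ in the letters $A,B$, let $R_w(z)$ be the probability, given $Z_i=z$, that the sequence of marks strictly to the left of $i$ ends with $w$. Thus $R_\emptyset=1$. Write $w/A$ for $w$ with a final $A$ deleted, with $\emptyset/A=\emptyset$. If $w$ ends in $B$, any term whose subscript involves $w/A$ is zero. Define $w/B$ in the same way. For $w\ne\emptyset$, conditioning on one step gives
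\begin{equation}\label{Rw}
\begin{gathered}
\delta R_w=0\ \text{ on }\bbz_+^2,\qquad\text{where}\quad R_w(-1,y)=R_{w/B}(0,y),\\
R_w(x,-1)=R_{w/A}(x,0),\qquad R_w(x,-2)=R_{w/A/A}(x,0).
\end{gathered}
\end{equation}

Let $d(w)$ be the probability that, in the final state, a given site begins a string of complete blocks spelling $w$. Every cylinder event is a finite disjoint union of translates of such events, so $d$ determines the state. Since
\begin{equation}\label{dA}
d(\emptyset)=\rb,\qquad d(wA)=d(w)-d(wB),
\end{equation}
it is enough to find $d(wB)$.

Now $d(wB)$ is the $M$-measure of the event that the staircase contains the step $(0,0)\to(1,0)$, preceded by $w$. By Lemma~\ref{marks} this means that $T_A(0)<T_B(0)<T_A(1)$ and that the marks to the left of $T_B(0)$ end with $w$. Let $E(z)$ be the probability that the walk started at $z$ stays in $\bbz_+^2$ forever. If $\gamma_0(T_B(0))=(-1,y+1)$, the next point is $(0,y)$. From there on the abscissa must stay nonnegative and the minimal ordinate must be exactly $0$. Hence
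\begin{equation}\label{dB}
d(wB)=\rho\sum_{y\ge0}\bigl[E(0,y)-E(0,y-1)\bigr]R_w(0,y+1).
\end{equation}

\subsection{The final state}

We compute $E$ and $R_w$ by means of the curve $\alpha\beta=\rho\alpha^2+\rb\beta^3$, with the parametrization
\begin{equation}\label{curve}
\alpha(s)=\frac{s^2(1-s)}{\rho^2\rb},\qquad\beta(s)=\frac{s(1-s)}{\rho\rb},\qquad 0<s<1 .
\end{equation}
The maxima of these functions are $\alpha_*=\alpha(2/3)>1$ and $\beta_*=\beta(1/2)>1$. For $s<2/3$, the solution $s'>2/3$ of $\alpha(s')=\alpha(s)$ is
\[
\iota(s)=\tfrac12\Bigl(1-s+\sqrt{(1-s)(1+3s)}\Bigr),
\]
and
\begin{equation}\label{square}
1-\iota(s)=\frac{2s^2}{1+s+\sqrt{(1-s)(1+3s)}}\le s^2 .
\end{equation}
Define a map $\theta$ of $I=(0,1/2]\cup[2/3,1)$ into itself by
\[
\theta s=\iota(s)\ \text{ if }s\le1/2,\qquad\theta s=1-s\ \text{ if }s\ge2/3 .
\]
It preserves one of $\alpha,\beta$ and, since $\alpha/\beta=s/\rho$, strictly decreases the other. By \eqref{square}, $\alpha(\theta^ns)$ and $\beta(\theta^ns)$ tend to zero doubly exponentially. Finally, put
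\[
s_0=\rho,\qquad s_j=\theta^{j-1}(\rb),\qquad s_{-j}=\theta^{j-1}(\iota(\rho))\qquad(j\ge1),
\]
and $\alpha_j=\alpha(s_j)$, $\beta_j=\beta(s_j)$. Then $\alpha_{2j-1}=\alpha_{2j}$ and $\beta_{2j}=\beta_{2j+1}$ for all $j\in\bbz$. We have $\alpha_{-1}=\alpha_0=\beta_0=\beta_1=1$, and all the other $\alpha_j,\beta_j$ lie in $(0,1)$.

\begin{lemma}\label{escape}
For $x,y\ge-1$, not both equal to $-1$,
\begin{equation}\label{E}
E(x,y)=\sum_{j\in\bbz}(-1)^j\alpha_j^{x+1}\beta_j^{y+1}.
\end{equation}
\end{lemma}

\begin{proof}
The series defines a bounded function $f$ on this set. Since each $(\alpha_j,\beta_j)$ lies on the curve, $f(z)=\rho f(z+p)+\rb f(z+q)$ on $\bbz_+^2$. The walk can leave $\bbz_+^2$ only by landing on $x=-1$ or $y=-1$, where the terms of the series cancel in pairs. If it never leaves, both coordinates tend to infinity and $f$ tends to $1$. The claim follows from the convergence theorem for the bounded martingale obtained by evaluating $f$ along the stopped walk.
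\end{proof}

Introduce the generating functions
\[
F_w(\alpha)=\sum_{x\ge0}R_w(x,0)\alpha^x,\qquad G_w(\beta)=\sum_{y\ge0}R_w(0,y)\beta^y,
\]
so that $F_\emptyset(z)=G_\emptyset(z)=1/(1-z)$. Write $f^\circ=f-f(0)$. For $w\neq\emptyset$, and with $\alpha=\alpha(s)$ and $\beta=\beta(s)$, put
\[
S_w(s)=\rho\alpha\,G^\circ_{w/B}(\beta)+\rb\beta^2F^\circ_{w/A}(\alpha)+\rb\beta\,F^\circ_{w/A/A}(\alpha).
\]
This involves only words shorter than $w$.

\begin{theorem}\label{state}
The final state is given by \eqref{dA} and
\begin{equation}\label{dseries}
d(wB)=\rho\sum_{j\ne0,1}(-1)^j\alpha_j\bigl(1-\beta_j^{-1}\bigr)G_w^\circ(\beta_j).
\end{equation}
The functions $F_w$ and $G_w$ are determined on $(0,1)$, and by continuity at $0$, through the recursion
\begin{equation}\label{rec}
\sum_{n\ge0}(-1)^nS_w(\theta^ns)=
\begin{cases}
\rho\,\alpha(s)^2F_w(\alpha(s)),&s\ge2/3,\ \alpha(s)<1,\\
\rb\,\beta(s)^3G_w(\beta(s)),&s\le1/2,\ \beta(s)<1.
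\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Inserting \eqref{E} into \eqref{dB} gives \eqref{dseries}; the double sum converges absolutely.

Next let $0<\alpha,\beta<1$. Multiply $\delta R_w(x,y)=0$ by $\alpha^{x+1}\beta^{y+1}$ and sum over $\bbz_+^2$, using \eqref{Rw}. The full generating function of $R_w$ appears with the factor $\alpha\beta-\rho\alpha^2-\rb\beta^3$. On the curve only the boundary terms remain:
\begin{equation}\label{kernel}
\rho\alpha^2F_w(\alpha)+\rb\beta^3G_w(\beta)=S_w(s).
\end{equation}
For $s$ as in \eqref{rec}, both $\alpha$ and $\beta$ are less than $1$ at $s,\theta s,\theta^2s,\dots$. Consecutive points of this sequence share $\alpha$ and $\beta$ alternately. The alternating sum of \eqref{kernel} along the sequence therefore telescopes, with a remainder that tends to zero. This is \eqref{rec}.
\end{proof}

\subsection{The pair correlation}

For the pair correlation we need only two of these functions,
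\[
F=F_B=\sum_{n\ge0}\phi_n\alpha^n,\qquad G=G_A=\sum_{n\ge0}\chi_n\beta^n,
\]
where $\phi_n=R_B(n,0)$ and $\chi_n=R_A(0,n)$.

\begin{lemma}\label{FG}
There are $c,c'>0$ with $\phi_n\sim c\,n^{-3/2}\alpha_*^{-n}$ and $\chi_n\sim c'n^{-3/2}\beta_*^{-n}$. Moreover,
\begin{equation}\label{FGseries}
\rho\rb\sum_{n\ge0}\frac{\alpha(\theta^ns)\,\beta(\theta^ns)}{|\theta^ns-\rho|}=
\begin{cases}
\rho\,\alpha(s)^2F(\alpha(s)),&2/3\le s<1,\\
\rb\,\beta(s)^3G(\beta(s)),&0<s\le1/2 .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Since $R_A+R_B=1$, equation \eqref{kernel} for $w=B$ reads
\begin{equation}\label{kernelB}
\rho\alpha^2F(\alpha)-\rb\beta^3G(\beta)=\frac{\rho\alpha\beta-\rb\beta^3}{1-\beta}=\frac{\rho\rb\,\alpha\beta}{s-\rho}.
\end{equation}
We use the following transfer theorem \cite[Chapter VI]{FS}. Let $f$ be analytic in a disc about $0$ of radius greater than $R$, slit along $[R,\infty)$. If $f(z)=f(R)-c_1\sqrt{1-z/R}+O(|1-z/R|)$ as $z\to R$, with $c_1>0$, then the Taylor coefficients of $f$ are asymptotic to $c_1(2\sqrt\pi)^{-1}n^{-3/2}R^{-n}$.

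Invert $\alpha=\alpha(s)$ near $s=1$. The only critical values of the polynomial $\alpha(s)$ are $0$ and $\alpha_*$, and this branch is regular at $0$. It is therefore analytic off $[\alpha_*,\infty)$, and near $\alpha_*$ the difference $s-2/3$ is an analytic function of $\sqrt{1-\alpha/\alpha_*}$ with positive linear term. The function $r=1-s$ solves $r=\rho^2\rb\alpha/(1-r)^2$, so its Taylor coefficients in $\alpha$ are nonnegative. So are those of $\beta=\rho\alpha/(1-r)$. Hence $|\beta|\le\beta(2/3)<1$ for $|\alpha|\le\alpha_*$.

As $G$ is analytic in the unit disc, \eqref{kernelB} continues $F$ to a slit disc of radius greater than $\alpha_*$. It also expresses $\rho\alpha^2F$ as an analytic function of $s$ near $2/3$. At that point $\alpha'(s)=0$, while $\beta$ and $1/(s-\rho)$ are positive with negative derivatives. Since $G$ has nonnegative coefficients, the $s$-derivative of $\rho\alpha^2F$ is strictly negative. The transfer theorem now gives the asymptotics of $\phi_n$.

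For $G$ take $s=\frac12(1-\sqrt{1-\beta/\beta_*})$. When $|\beta|\le\beta_*$ we have $|s|\le1/2<\rho$ and $|\alpha|=|s\beta|/\rho\le\alpha(1/2)<\alpha_*$. Thus
\[
\rb\beta^3G(\beta)=\rho\alpha^2F(\alpha)+\frac{\rho\rb\,\alpha\beta}{\rho-s}
\]
continues $G$ to a slit disc of radius greater than $\beta_*$. At $s=1/2$ we have $\beta'(s)=0$ and $\alpha'(s)>0$, so the right side has strictly positive $s$-derivative. The transfer theorem applies again.

These continuations show that \eqref{kernelB} holds on all of $I$. Telescoping it as in the proof of Theorem~\ref{state} gives \eqref{FGseries}, because $\theta^ns-\rho$ alternates in sign.
\end{proof}

Define three sequences by the following series, in which $|z|\le1$ and a difference quotient with equal arguments means the derivative:
\begin{equation}\label{gf}
\begin{aligned}
\sum_{n\ge1}a_nz^n&=\rho z\sum_{j\in\bbz}(-1)^j\alpha_j\beta_j\,\frac{G(\beta_j)-G(z)}{\beta_j-z},\\
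\sum_{n\ge1}b_nz^n&=\rb z\sum_{j\in\bbz}(-1)^j\alpha_j\beta_j^2\,\frac{F(\alpha_j)-F(z)}{\alpha_j-z},\\
\sum_{n\ge1}b^*_nz^n&=\rb z\sum_{j\in\bbz}(-1)^j\alpha_j\beta_j\,\frac{F(\alpha_j)-F(z)}{\alpha_j-z}.
\end{aligned}
\end{equation}
By Lemmas~\ref{escape} and \ref{FG} we may expand the quotients and sum over $j$. This gives the equivalent form
\begin{equation}\label{abb}
\begin{gathered}
a_n=\rho\sum_{i\ge0}E(0,i)\chi_{i+n},\\
b_n=\rb\sum_{i\ge0}E(i,1)\phi_{i+n},\qquad b_n^*=\rb\sum_{i\ge0}E(i,0)\phi_{i+n}.
\end{gathered}
\end{equation}
Note that $E(0,0)=0$, since both steps from the origin leave the quadrant.

\begin{theorem}\label{pair}
In the final state $d(A^n)=a_n$ and $d(B^n)=b_n$ for $n\ge1$. The pair correlation is $g(L)=\rho^2+C_L-C_{L-1}$, where $C_0=0$, $C_1=-\rb^{\,2}$, and
\begin{equation}\label{CL}
C_L=-\rb\,a_{(L-1)/2}-\rho\,b_{(L+1)/3}-\rho\,b^*_{(L-1)/3},\qquad L\ge2 .
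\end{equation}
Terms whose index is not an integer are omitted.
\end{theorem}

In particular, the fraction of maximal runs of $A$'s having length at least $n$ is $(a_n-a_{n+1})/(a_1-a_2)$. For runs of $B$'s it is $(b_n-b_{n+1})/(b_1-b_2)$.

\begin{proof}
We first express $\kappa$ and $\Xi$ through $E$ and $R_B$. A hole with $h\ge0$ fails to be decisive for $0$ iff it lies in $W=\{x\ge0,\ y\ge1\}$. This holds iff both ends of its step lie in $Q=\{x\ge-1,\ y\ge1\}=\bbz_+^2-p$.

Follow the path forward from a point of $Q$. If it leaves $Q$ through $x=-2$, it does so by a hole outside $W$. If it leaves through $y=0$, its next hole is outside $W$. So all its holes lie in $W$ iff it stays in $Q$. This gives
\begin{equation}\label{kappa}
\kappa(i,0)=\rb E(i,1),\qquad\kappa(i,-1)=\rb E(i,0),\qquad\kappa(-1,i)=\rb\rho E(0,i),
\end{equation}
for $i\ge0$ in the first formula and $i\ge1$ in the others. In the last case the step after the hole must be $p$.

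Now follow the path backward from a hole in $W$. If it first leaves $Q$ into $y\le0$, it does so at a hole of type $1$. If it first leaves through $x=-2$, the next hole it meets has type $0$. Hence $\Xi(z)=R_B(z+p)$ on $W$. Using also $R_A(0,y+1)=\rb R_A(1,y-1)$, which follows from \eqref{Rw}, we get
\begin{equation}\label{Xi}
\Xi(x-1,1)=\phi_x,\qquad 1-\Xi(0,y)=\chi_{y+1}/\rb\qquad(x,y\ge1).
\end{equation}

The final configuration contains no $00$. So $N_{2n+1}\ge n$, with equality only for the string $(01)^n0$, and \eqref{phi} gives $d(A^n)=\Phi'(1,n-1)$. Only the points $u=(-1,i)$ contribute to \eqref{cut0}. By \eqref{kappa} and \eqref{Xi} their sum is $a_n$.

Likewise there is no $111$. So $N_{3n-1}\le2n$, with equality only for $(110)^{n-1}11$, and $d(B^n)=\Phi(n-1,1)$. Only the points $u=(i,0)$ contribute to \eqref{cut1}, and their sum is $b_n$.

The absence of $00$ gives $g(1)=2\rho-1$, and so $C_1=-\rb^{\,2}$. For general $L$, sum \eqref{D} over $m$. The terms with $m<0$ vanish, and $\sum_{m\ge0}(N-m)^+=N(N+1)/2$. With \eqref{var} this yields
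\[
C_L=\sum_{\ell(v)=L+1}D(v).
\]
For $L\ge2$, Lemma~\ref{strips} leaves only the points $v=(0,n+1)$, $(n,0)$ and $(n,1)$ with $n\ge1$. They occur for $L=2n+1$, $3n-1$ and $3n+1$ respectively.

By \eqref{cut0}, $\Phi'$ vanishes at $(0,n+1)$ and at $(-1,n+2)$. So
\[
D(0,n+1)=-\rb\,\Phi'(1,n-1)=-\rb a_n .
\]
For the other two points we use \eqref{Dsum}, where only $y(u+v)=0$ contributes. For $x\ge1$ we have $\delta\Xi(x,0)=-\rho\,\Xi(x-1,1)=-\rho\phi_x$. By \eqref{kappa},
\[
D(n,0)=-\rho b_n,\qquad D(n,1)=-\rho b_n^* .
\]
This proves \eqref{CL}.
\end{proof}

\begin{corollary}\label{asym}
Let $\lambda_2=(4\rho\rb)^{1/2}$ and $\lambda_3=(27\rho^2\rb/4)^{1/3}$. In the final state:

\smallskip\noindent(a) $C_L\le0$ for all $L$, with equality iff $6$ divides $L$.

\smallskip\noindent(b) There are functions $P_2,P_3$ on $\bbz$, of periods $2$ and $3$, with $P_r(0)>0>P_r(1)$, such that as $L\to\infty$
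\[
g^T(L)=L^{-3/2}\Bigl[\bigl(P_2(L)+o(1)\bigr)\lambda_2^L+\bigl(P_3(L)+o(1)\bigr)\lambda_3^L\Bigr].
\]
Here $\lambda_2>\lambda_3$ if $\rho<1024/1753$, and $\lambda_2<\lambda_3$ if $\rho>1024/1753$.

\smallskip\noindent(c) $V_L-\rho\rb L$ is nonincreasing and converges exponentially fast to a finite limit.
\end{corollary}

\begin{proof}
By \eqref{E}, as $i\to\infty$ we have $E(0,i)\to1-\alpha_1>0$ and $E(i,1)\ge E(i,0)\to1-\beta_{-1}>0$. The sums \eqref{abb} are thus strictly positive. At least one of them appears in \eqref{CL} unless $6$ divides $L$. This proves (a).

By Lemma~\ref{FG} and dominated convergence, $a_n/\chi_n\to\rho\sum_iE(0,i)\beta_*^{-i}$. In the same way $b_n/\phi_n$ and $b^*_n/\phi_n$ have finite positive limits. Since $\beta_*=\lambda_2^{-2}$ and $\alpha_*=\lambda_3^{-3}$, the expansion in (b) follows from \eqref{CL} and $g^T(L)=C_L-C_{L-1}$. The comparison of the rates follows from $(\lambda_2/\lambda_3)^6=1024\rb/(729\rho)$.

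Part (c) follows from \eqref{var}, part (a) and the exponential decay of $C_L$.
\end{proof}

\section{Further remarks}

1. Lemma~\ref{strips} also accounts for the periods $2$ and $3$ found in \cite{GLS1,GLS2}. For $k=1$ it confines $D$ to the lines $x=0$ and $y\in\{0,1\}$, and this persists as $t\to\infty$.

If $\rho\le1/2$, the final state has no $11$. Then $\Phi=0$ wherever $x=2m-\ell\ge0$, and only the line $x=0$ survives. If $\rho\ge2/3$, the final state has no $00$ or $010$. Then $\Phi'=0$ wherever $y=2\ell-3m\ge0$, and only the lines $y\in\{0,1\}$ survive. In these final states the identity in law of Theorem~\ref{sumrule} therefore holds for all even $L$, and for all $L$ divisible by $3$, respectively.

\smallskip\noindent
2. The proof of Theorem~\ref{pair} finds every value of $D$ for $L\ge2$, and so gives the whole law of $N_L$ in the intermediate phase. Second differences of \eqref{D} yield
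\[
\langle z^{N_{L+1}}\rangle=(\rb+\rho z)\langle z^{N_L}\rangle+(1-z)^2\sum_{\ell(v)=L+1}D(v)\,z^{m(v)-1}.
\]
The sum has at most two nonzero terms, and the recursion starts from $\langle z^{N_2}\rangle=2\rb z+(2\rho-1)z^2$.

\smallskip\noindent
3. Lemma~\ref{escape} uses the fact that neither coordinate of the walk can decrease by more than one in a step. This fails for $k\ge2$, where we have proved the sum rule but have not computed the final state. For $k=1$ we have not decided whether the state of Theorem~\ref{state} also admits some renewal description.

\end{document}
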